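\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\newtheorem*{Question}{Question}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\crs}{\operatorname{cr}}

\title{From fixed to growing $k$: the sharp exponent for $k$-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N_k(g)$ be the largest number of simple closed curves on a closed orientable surface of genus $g$ that pairwise intersect at most $k$ times. We show that $\log N_k(g)\sim (k+1)\log (g/k)$ as $g/k\to\infty$, uniformly in $k$. This gives a logarithmic asymptotic for the problem of Juvan--Malni\v c--Mohar in the whole range $k=o(g)$. We break curves into \emph{bouquets} of disjoint arcs and run Przytycki's induction on all the arcs of a bouquet simultaneously.
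\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-system} on a surface is a set of homotopically nontrivial, pairwise non-homotopic simple closed curves, any two of which have geometric intersection number at most $k$. Write $N_k(g)$ for the largest size of a $k$-system on the closed orientable surface of genus $g$. Juvan--Malni\v c--Mohar proved that this number is finite and gave the first estimates for it \cite{JMM}. Their problem has two parameters:

\begin{Question}
How does $N_k(g)$ depend on $k$ and $g$ together?
\end{Question}

Most progress has concerned fixed $k$. Przytycki showed that $k$-systems of \emph{arcs} grow with degree $k+1$ in the Euler characteristic, and deduced polynomial bounds for curves \cite{P}. Aougab--Biringer--Gaster lowered the degree \cite{ABG}. Greene proved
\begin{equation}\label{eq:greene}
N_k(g)\le C(k)\,g^{k+1}\log g
\end{equation}
with an unestimated function $C(k)$ \cite[Theorem 3]{G}, and Aougab--Gaster removed the logarithm for $k=1$ \cite{AG}. When $k$ grows with $g$, the best bound we know of is $N_k(g)\le \exp O(\sqrt{kg})$, due to Hubard--Parlier \cite[Corollary 1.3]{HP}. For $k=g^a$ with $0<a<1$, its logarithm exceeds that of the known constructions by a power of $g$.

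Our result closes this gap.

\begin{main}
There is an absolute constant $C$ such that, for all $k\ge1$ and $g\ge 3k$,
\[
\Big(\frac{g}{k+1}\Big)^{k+1}\le N_k(g)\le \Big(\frac gk\Big)^{C}\Big(C\,\frac gk\,\log^2\frac gk\Big)^{k}.
\]
Moreover, uniformly in $k\ge1$,
\[
\log N_k(g)=(1+o(1))\,(k+1)\log\frac gk\qquad\text{as } \frac gk\to\infty .
\]
\end{main}

For example, if $k=\lfloor g^a\rfloor$ with $0<a<1$, then $N_k(g)=g^{(1-a+o(1))k}$. Surfaces with punctures are treated in Remark~\ref{rem:punctures}.

The new content is the upper bound for growing $k$. For fixed $k$ it is weaker than the bounds of \cite{G,AG}, and we use \eqref{eq:greene} to cover bounded $k$ in the asymptotic formula. We do not know whether the factor $\log^2(g/k)$ can be removed, and we do not determine the leading constant for $k=1$.

\subsection{Strategy}
Przytycki's induction shortens a system of arcs so that all of them end at one new point. This lowers the intersection number by one, and the choice of the point costs a factor of order $g$. After $k$ steps the cost is of order $g^k$, which is too large by roughly $k^k$.

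To recover this factor, we break each curve into about $r$ arcs and shorten all of them at once. One step then lowers the intersection number by about $r$. It also introduces about $r$ new endpoints, but we only need to fix the \emph{set} of these endpoints, and not which arc ends where. The cost per intersection falls from order $g$ to order $g/r$. Arcs get used up along the way, so we replace them by cutting the surviving arcs in half. Each cut forfeits a bounded number of intersections, and balancing the two effects leads to $r\approx k/\log^2(g/k)$.

The argument takes place on a graph. A \emph{marked spine} is a finite trivalent ribbon graph in which some edges are marked. It is \emph{$B$-bounded} if each component of the subgraph of unmarked edges has at most $B$ edges. The \emph{marked length} of a path or closed curve is the number of marked edges it traverses, with multiplicity. A $k$-system on a spine means one on the oriented surface obtained by thickening it.

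\begin{theorem}\label{thm:spine}
Let $n\ge 3k$, and let $G$ be a $B$-bounded marked spine with at most $n$ directed edges. Let $\Gamma$ be a finite $k$-system on $G$ whose curves have marked length between $1$ and $n$. Then
\[
|\Gamma|\le \Big(\frac nk\Big)^{C}\Big(C\,\frac nk\log^2\frac nk\Big)^k,
\]
where $C$ depends only on $B$.
\end{theorem}

\begin{proposition}\label{prop:spine}
There are absolute integer constants $B$ and $C_0\ge 3$ with the following property. Let $\Gamma$ be a finite $k$-system on the closed surface of genus $g\ge 2$, with $1\le k\le g$, and put $n=C_0g$. Then there are a marked spine $G$ and a $k$-system $\Gamma'$ on $G$ that satisfy the hypotheses of Theorem~\ref{thm:spine}, with $|\Gamma|\le 2|\Gamma'|+n$.
\end{proposition}

Together these give the upper bound in the Main Theorem.

\subsection{Outline}
In \S\ref{sec:defs} we prove Proposition~\ref{prop:spine} and define shoots, bouquets and families. In \S\ref{sec:tech} we compare the intersections of shortened arcs with those of the original ones. In \S\ref{sec:ops} we introduce the two operations that drive the induction. The proofs are assembled in \S\ref{sec:proofs}, and \S\ref{sec:questions} lists open questions.

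\section{Spines, shoots, and bouquets}\label{sec:defs}

\subsection{Choosing a hyperbolic metric}
Let $S$ be closed of genus $g\ge2$, and let $\Gamma$ be a finite nonempty $k$-system on $S$. Metrics adapted to a given curve appear in \cite{AGPS}. The estimate below is also obtained, by circle packing, in \cite[\S3]{HP}.

\begin{lemma}\label{lem:metric}
There is a hyperbolic metric on $S$ in which the curves of $\Gamma$ have average length at most $4\sqrt{\pi kg}$.
\end{lemma}

\begin{proof}
Put the curves in minimal position without triple points. Add auxiliary curves in general position until the complement of the union consists of discs. Give weight $1$ to the curves of $\Gamma$ and a small weight $\delta$ to the others. The dual cell decomposition has one quadrilateral for each crossing. Make it a Euclidean rectangle whose side lengths are the weights of the two curves. For small $\delta$, the resulting flat cone metric has area at most $k|\Gamma|^2$.

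Let $\varphi$ be the conformal factor that turns this metric into a hyperbolic one. The rectangles met by $\gamma\in\Gamma$ form a flat annulus of width $1$, foliated by curves homotopic to $\gamma$. So the hyperbolic length $\ell(\gamma)$ is at most the integral of $\varphi$ over this annulus. Each rectangle lies in at most two such annuli, and hence
\[
\sum_{\gamma\in\Gamma}\ell(\gamma)\le 2\int_S\varphi\le 2\sqrt{k|\Gamma|^2}\,\sqrt{4\pi(g-1)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spine}]
Use the metric of Lemma~\ref{lem:metric}, and realize $\Gamma$ by geodesics. Fix $\epsilon=1/10$. By the collar theorem \cite[Ch.~4]{B}, the points of injectivity radius less than $\epsilon$ form disjoint open annuli whose boundary circles have length $O(1)$. Call their union the thin part and its complement the thick part.

Let $P$ be a maximal $\epsilon$-separated set among the points of the thick part that do not lie on $\Gamma$. Every point of the thick part is within distance $\epsilon$ of $P$. Comparing areas gives $|P|=O(g)$, and the preimage of $P$ in $\mathbb H^2$ is $\epsilon$-separated.

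Take the Delaunay decomposition of this preimage, subdivide any non-triangular cells equivariantly, and project to $S$. The dual graph $G$ is a trivalent spine of $S\setminus P$ with $6(2g-2+|P|)=O(g)$ directed edges. We draw $G$ arbitrarily close to the Voronoi graph. Mark the edges of $G$ that are dual to Delaunay edges of length at most $2\epsilon$.

We check that $G$ is $O(1)$-bounded. If a Delaunay edge is longer than $2\epsilon$, then its Voronoi dual is at distance more than $\epsilon$ from $P$, and so lies in the thin part. Thus a component $U$ of the unmarked subgraph lies in one thin annulus $R$. Every face of $G$ contains a point of $P$ and $R$ contains none, so $U$ has at most one cycle. By trivalence, the number of vertices of $U$ is then at most the number of marked half-edges incident to $U$.

Let $p$ be a corner of a triangle dual to a vertex of $U$. The segment from the circumcenter to $p$ meets $\partial R$, at a point for which $p$ is again a nearest point of $P$. So $p$ is within $\epsilon$ of $\partial R$. There are $O(1)$ such points $p$, and each meets $O(1)$ Delaunay edges of length at most $2\epsilon$. Hence $U$ has $O(1)$ edges.

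The curves of $\Gamma$ form a $k$-system on $S\setminus P$. A geodesic segment of length $1$ crosses $O(1)$ Delaunay edges of length at most $2\epsilon$, so $\gamma$ has marked length $O(\ell(\gamma)+1)$. Since $k\le g$, Lemma~\ref{lem:metric} shows that at least half the curves have marked length at most $n=C_0g$, for a suitable $C_0$. At most $n/2$ of these have marked length zero, because each $U$ has at most one cycle. Let $\Gamma'$ consist of the others.
\end{proof}

\subsection{Shoots and crossings}
From now on $G$ is a marked spine with at most $n$ directed edges. Paths are nonempty and do not backtrack, and curves are represented by closed paths that do not backtrack. We write $\bar e$ for the reverse of a directed edge $e$. A directed edge can be continued by a left turn or a right turn, which we encode by $-1$ and $+1$.

\begin{definition}
A \emph{port} over the directed edge $e$ is a pair $(e,t)$ with $-1<t<1$. A \emph{shoot} is a path $e_1\cdots e_m$ together with a port over $\bar e_1$ at its first end and a port over $e_m$ at its last end. We identify a shoot with its reverse.
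\end{definition}

One may picture $(e,t)$ as a puncture just beyond the head of $e$, between the left and right continuations. A shoot is then an arc joining two such punctures.

A \emph{strand} $\sigma$ is one occurrence of an edge in a shoot or curve, together with a direction of travel. It lies over a directed edge. Its \emph{exit} is the turn taken next, or the parameter $t$ of the port if the shoot ends there. Its \emph{future} $I^+(\sigma)$ is the sequence of all exits from $\sigma$ onward. Its \emph{past} $I^-(\sigma)$ is the future of the reversed strand. We order these sequences lexicographically.

Two strands $\sigma,\tau$ over the same directed edge are \emph{linked} if
\[
I^+(\sigma)<I^+(\tau)\quad\text{and}\quad I^-(\sigma)<I^-(\tau),
\]
or if both inequalities are reversed. An \emph{overlap} is a maximal stretch along which two strands travel together. It is a \emph{crossing} if the strands are linked. Equivalently, the two outward exits differ at each end of the overlap, and the same shoot or curve has the smaller exit at both ends.

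For sets $A,A'$ of shoots or curves, let $\crs(A,A')$ be the number of crossings between a member of $A$ and a member of $A'$. We call $A$ \emph{crossing-free} if $\crs(A,A)=0$. We use the standard fact that a simple curve is crossing-free, and that $\crs(\gamma,\gamma')$ is the geometric intersection number of two simple curves \cite{CL}.

We also note that a path never equals its own reverse. Consequently:
\begin{equation}\tag{$*$}\label{eq:star}
\text{one end of a shoot cannot occur at both ends of an overlap.}
\end{equation}

\subsection{Bouquets and families}

\begin{definition}
A \emph{bouquet} is a finite crossing-free set of shoots whose ports are all distinct. A \emph{family of order $s$} is a finite nonempty set $\cA$ of bouquets, together with disjoint sets of $s$ \emph{roots} and $s$ \emph{tips}, such that:
\begin{enumerate}[label=(\roman*)]
\item roots and tips are ports, and the tips lie over distinct directed edges;
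\item each $A\in\cA$ consists of $s$ shoots, each joining a root to a tip.
\end{enumerate}
The \emph{weight} of $\cA$ is
\[
w(\cA)=\max_{A,A'\in\cA}\big(\crs(A,A')+|A\setminus A'|\big)\ \ge 0 .
\]
\end{definition}

The matching between roots and tips may vary from one bouquet to another. This freedom is the source of the saving described in the introduction. A family of order $0$ has exactly one member.

\section{A technical lemma}\label{sec:tech}

A \emph{host} is a bouquet or a simple curve. Let $Z$ be a finite set of shoots, with each end declared either \emph{fixed} or \emph{loose}, and choose a sign at each loose end. A host $H$ \emph{realizes} this choice if the paths of $Z$ occur in $H$, at pairwise disjoint positions, in such a way that at each end of $Z$, with parameter $t$, the exit of $H$ is
\[
t\ \text{ if the end is fixed},\qquad >t\ \text{ if the sign is }+,\qquad <t\ \text{ if the sign is }-.
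\]
A set $\cH$ of hosts \emph{shatters} $Z$ if every choice of signs is realized by some member of $\cH$.

Part (c) of the next lemma is a simultaneous version of Przytycki's observation that his slits intersect one time fewer than the arcs they come from \cite[\S3]{P}.

\begin{lemma}\label{lem:tech}
Let $Z,Z'$ be sets of shoots shattered by $\cH$. Suppose that they have the same fixed ports and the same loose ports, that each of them uses each port once, and that the loose ports lie over distinct directed edges.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Z$ and $Z'$ are bouquets.
\item There are $H,H'\in\cH$ with $\crs(H,H')\ge\crs(Z,Z')$.
\item Suppose also that $\cH$ is a family, and that each shoot of $Z$ and $Z'$ has one loose end and one fixed end, the latter at a root of $\cH$. Then there are $H,H'\in\cH$ with
\[
\crs(H,H')+|H\setminus H'|\ \ge\ \crs(Z,Z')+|Z\setminus Z'|+|Z| .
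\]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider an end of a crossing among the shoots of $Z\cup Z'$. The two exits there are different, and each directed edge carries at most one loose port. So at most one of the two exits is loose. If neither is, then this end is unchanged in any hosts.

Otherwise one exit is a loose parameter $t$ and the other is some $x\ne t$. Call the sign at the loose end \emph{favorable} if it is $+$ when $x<t$ and $-$ when $x>t$. With the favorable sign, the overlap in the hosts ends at the same place, and the exits are in the same order. Thus a crossing survives in the hosts whenever the signs at its ends are favorable. Distinct crossings remain distinct, because the paths occupy disjoint positions.

(a) A crossing of $Z$ with itself involves at most two loose ends, and by \eqref{eq:star} none of them occurs twice. Choosing favorable signs produces a host that is not crossing-free, which is impossible. The same applies to $Z'$.

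(b) For each loose port $y$, let $\sigma_y$ and $\sigma'_y$ be the strands of $Z$ and $Z'$ that exit through $y$. Give them opposite signs, assigning $-$ to the one with the smaller past and breaking ties arbitrarily. Let $H$ and $H'$ realize these signs. We claim that every sign involved in a crossing of $Z$ with $Z'$ is favorable.

By symmetry, it is enough to treat an end at which $\sigma_y$, with $y=(e,t)$, is linked with a strand $\tau$ of $Z'$ whose exit is $x<t$. Linking gives $I^-(\tau)<I^-(\sigma_y)$. If $\sigma_y$ had sign $-$, we would have
\[
I^-(\tau)<I^-(\sigma_y)\le I^-(\sigma'_y)\qquad\text{and}\qquad I^+(\tau)<(t)=I^+(\sigma_y') .
\]
Then $\tau$ would be linked with $\sigma'_y$, contradicting (a) for $Z'$. This proves the claim, and hence (b).

(c) Keep the same $H$ and $H'$. The pasts of $\sigma_y$ and $\sigma_y'$ agree exactly when their shoots coincide. So they differ for exactly $|Z\setminus Z'|$ loose ports $y$.

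For such a $y$, consider the overlap of $\sigma_y$ and $\sigma'_y$. It is not a crossing of $Z$ with $Z'$, since the exits at $y$ are equal. At its other end both shoots are heading toward their fixed ends, so that end is unchanged in the hosts. At $y$, the exits of the hosts are ordered in the same way as the pasts. The overlap is therefore a crossing of $H$ with $H'$. Different ports $y$ give different crossings, and so
\[
\crs(H,H')\ge \crs(Z,Z')+|Z\setminus Z'| .
\]

Finally, let $z\in Z$, and let $a$ be the shoot of $H$ that contains it. If $z\notin Z'$, we have just seen that $a$ crosses $H'$. Since $H'$ is crossing-free, $a\notin H'$. If $z\in Z'$, then the shoot of $H'$ with the same root as $a$ follows $z$ and exits on the other side, and again $a\notin H'$. Different shoots $z$ have different roots, so they give different shoots $a$. Hence $|H\setminus H'|\ge|Z|$.
\end{proof}

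\section{Pruning and splitting}\label{sec:ops}

\subsection{Counting shattered bouquets}
Let $\cA$ be a family. Over each directed edge $e$, choose one port in each component of the complement of the tips in $\{e\}\times(-1,1)$, avoiding the roots. Call these ports \emph{candidates}. There are at most $2n$ of them.

Let $Q$ be a set of roots and tips of $\cA$. For $A\in\cA$ and $p\in Q$, read the shoot of $A$ with an end at $p$, starting from $p$. This gives a word, the future of its first strand. An \emph{encoding} assigns to each $A$ an initial segment $x_p(A)$ of this word, for each $p\in Q$, such that:
\begin{enumerate}[label=(E\arabic*)]
\item the tuple $(x_p(A))_{p\in Q}$ determines $A$;
\item for each $p$, no word $x_p(A)$ is a proper prefix of a word $x_p(A')$;
\item each recorded exit is a turn or the parameter of a tip, and exits recorded for different $p$ occur at different positions of $A$.
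\end{enumerate}

The next lemma is proved in the manner of Pajor's form of the Sauer--Shelah lemma \cite{Pa}.

\begin{lemma}\label{lem:count}
Given an encoding, $\cA$ shatters at least $|\cA|$ sets $Z$ of the following form. For some $J\subset Q$, the set $Z$ has one shoot for each $p\in J$, with a fixed end at $p$ and a loose end at a candidate. The path of this shoot is an initial part of a path recorded by some $x_p(A)$, and the loose ends of $Z$ lie over distinct directed edges.
\end{lemma}

\begin{proof}
Let $x<x'$ be two words that occur in coordinate $p$. By (E2), they have a common prefix $u$ followed by letters $a<a'$, which are exits over one directed edge $e$. By (E3), there is a candidate $(e,t)$ with $a<t<a'$. The word $ut$ describes a shoot from $p$ to $(e,t)$, and $x<ut<x'$. Call it a \emph{separator} of $x$ and $x'$.

Start with the $|\cA|$ tuples of the encoding, and process the coordinates one at a time. To process $p$, group together the current tuples that agree outside $p$. In each group, list the $p$-coordinates as $x_1<\dots<x_j$. Replace $x_1$ by a blank, and for $i\ge 2$ replace $x_i$ by a separator of $x_{i-1}$ and $x_i$. These separators are distinct, so the number of tuples does not change.

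The following property is preserved at each step. For each current tuple and each choice of signs at its separators, some $A\in\cA$ agrees with the tuple in the unprocessed coordinates, follows the path of each separator, and exits on the prescribed side. Indeed, for the new separator one applies this property to the tuple containing $x_{i-1}$ or to the one containing $x_i$. After the last step, deleting the blanks leaves $|\cA|$ different shattered sets.

Suppose that two loose ends of one such set lie over the same directed edge $e$. Their strands have different pasts, since they come from different fixed ports. These pasts are unchanged in every host. The corresponding exits of a host lie in $\{-1,c,1\}$, where $c$ is the parameter of the tip over $e$, if there is one. They cannot both equal $c$. So the signs $(-,+)$ and $(+,-)$ put the two exits in opposite strict orders. For one of these choices the two strands are linked, which is impossible in a bouquet.
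\end{proof}

If we keep only the sets $Z$ with a given $J$ and a given set of loose ports, then Lemma~\ref{lem:tech}(a) shows that they form a family. Its roots are the ports in $J$, and its tips are the loose ports. There are $2^{|Q|}$ choices for $J$, and then at most $\binom{2n}{|J|}$ choices for the tips.

\subsection{Pruning}
Say that a family has \emph{length at most $\ell$} if all its shoots have marked length at most $\ell$.

\begin{lemma}\label{lem:prune}
Let $\cA$ be a family of order $s$ and length at most $\ell$. There is a family $\cA'$ of order $s'\le s$ and length at most $\ell$ with
\[
w(\cA')\le w(\cA)-s'\qquad\text{and}\qquad |\cA|\le 2^s\binom{2n}{s'}|\cA'| .
\]
If $G$ is $B$-bounded and $\ell\le3$, the second inequality can be replaced by $|\cA|\le D^s|\cA'|$, where $D\ge2$ depends only on $B$.
\end{lemma}

\begin{proof}
Let $Q$ be the set of roots, and record each shoot in full. This is an encoding. Apply Lemma~\ref{lem:count}, and take the most frequent $J$ and then the most frequent set of tips. The bound on the weight is Lemma~\ref{lem:tech}(c).

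If $\ell\le3$, then only boundedly many directed edges can be reached from a given root. So each root has boundedly many options: it is omitted from $J$, or it is joined to one of boundedly many candidates. This leaves at most $D^s$ choices for $J$ and the tips together.
\end{proof}

\subsection{Splitting}

\begin{lemma}\label{lem:split}
Let $\cA$ be a family of order $s$ and length at most $\ell$, and put $\ell'=\lfloor\ell/2\rfloor+1$. There is a family $\cA'$ of order $s'\le 2s$ and length at most $\ell'$ with
\[
w(\cA')\le w(\cA)+2s\qquad\text{and}\qquad |\cA|\le (2\ell'+2)^{2s}\binom{2n}{s'}|\cA'| .
\]
\end{lemma}

\begin{proof}
Orient each shoot from root to tip. If a shoot has marked length $m\ge1$, call its $\lceil m/2\rceil$-th marked edge the \emph{middle}. Its two \emph{halves} are the paths from its root and from its tip up to and including the middle. Label the root and the tip by the marked lengths of their halves, which lie between $1$ and $\ell'$. If $m=0$, label both by $0$. At the cost of a factor $(\ell'+1)^{2s}$, we may assume that each port has the same label in all members of $\cA$.

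Let $Q$ consist of all the roots and of the tips with positive label. At a port with positive label, record the turns of its half. At a root with label $0$, record the whole shoot.

The halves issuing from a given port have equal marked length, and each ends with a marked edge. So none is a proper initial part of another, which gives (E2). The exits of the middle edge are not recorded, which gives (E3).

For (E1) we must recover which halves belong together. Consider the middle strands of $A$ that lie over a given directed edge. The halves from the roots determine the set of their pasts, and the halves from the tips determine the set of their futures. The pasts are distinct, and so are the futures, because the ports are distinct. No two of these strands are linked. Hence the pasts and the futures are matched in opposite orders, and $A$ is determined.

Apply Lemma~\ref{lem:count} and take the most frequent $J$ and set of tips, as before. The resulting family $\cA'$ has the stated size and length. By Lemma~\ref{lem:tech}(b), any two of its members have at most $w(\cA)$ crossings, so $w(\cA')\le w(\cA)+s'$.
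\end{proof}

\subsection{From curves to a family}

\begin{lemma}\label{lem:start}
Let $\Gamma$ be as in Theorem~\ref{thm:spine}. Either $|\Gamma|\le 3n^5$, or there is a family $\cA$ of order $1$ and length at most $n$ with $w(\cA)\le k+1$ and $|\Gamma|\le 3n^5|\cA|$.
\end{lemma}

\begin{proof}
Orient each $\gamma\in\Gamma$ and choose an occurrence of a marked edge $e$ on it. Let $W(\gamma)=e\cdots e$ be the path that goes once around $\gamma$ and then repeats this edge. Fixing $e$ and the marked length leaves $M_1\ge|\Gamma|/n^2$ such paths, none of which is a proper terminal part of another.

Read backward, these paths are the leaves of a binary tree, which has $M_1-1$ branch points. Each branch point is a path $u$ that ends with $e$ and has both of its one-edge backward extensions inside paths $W(\gamma)$. Fixing the first edge and the marked length of $u$ leaves $M_2\ge (M_1-1)/n^2$ such paths, none of which is a proper initial part of another.

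Read forward, these have $M_2-1$ branch points $v$. For each such $v$, all four extensions by one edge at each end occur inside paths $W(\gamma)$. Fixing the last edge of $v$ leaves $M_3\ge(M_2-1)/n$ such paths. Thus $|\Gamma|\le 3n^5\max(1,M_3)$, and we may assume $M_3\ge1$.

Make each $v$ into a shoot by giving it two loose ends with parameter $0$. It is shattered by $\Gamma$. Here the edges of $v$ occupy distinct positions in the host $\gamma$, because $v$ omits the first and last edges of $W(\gamma)$.

The two ends of $v$ lie over different directed edges. Otherwise, since $v$ is not its own reverse, the pasts of its two outward strands would differ at a turn. A suitable choice of signs would then link these strands in a simple curve.

So Lemma~\ref{lem:tech} applies. The sets $\{v\}$ form a family of order $1$, and any two of them have at most $k$ crossings.
\end{proof}

\section{Proofs of Theorem~\ref{thm:spine} and the Main Theorem}\label{sec:proofs}

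\begin{proof}[Proof of Theorem~\ref{thm:spine}]
Implied constants depend only on $B$. Put $\rho=n/k\ge3$, so that $\log n=O(k+\log\rho)$. We must show that
\begin{equation}\label{eq:goal}
\log|\Gamma|\le k\log(\rho\log^2\rho)+O(k+\log\rho).
\end{equation}
By Lemma~\ref{lem:start}, it is enough to prove this for the size of a family $\cA$ of order $1$, length at most $n$, and weight at most $k+1$. When a lemma replaces a family by a new one, we call the factor relating their sizes the \emph{cost} of that step.

Suppose first that $k<\log^2\rho$. Prune repeatedly. Each pruning that ends at order $1$ costs at most $4n$ and lowers the weight. The pruning that ends at order $0$ costs at most $2$. So $|\cA|\le 2(4n)^{k+1}$. This gives \eqref{eq:goal}, since $n<\rho\log^2\rho$.

Suppose now that $k\ge\log^2\rho$, and put
\[
r=\Big\lceil \frac{k}{\log^2\rho}\Big\rceil,\qquad \Lambda=\log\frac nr,\qquad q=\lceil\log_2n\rceil,\qquad s_j=\min(2^j,r).
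\]
Then $r\le k$ and $1<\Lambda\le\log(\rho\log^2\rho)$, so $r\Lambda^2=O(k)$.

We perform phases $j=0,\dots,q-1$. In each phase we split once, and then prune for as long as the order exceeds $r$. By induction, at the start of phase $j$ the order is at most $s_j$ and the length is at most $n/2^j+2$. After the last phase, the order is at most $r$ and the length is at most $3$. We finish by pruning down to order $0$, using the last sentence of Lemma~\ref{lem:prune}.

The weight is never negative, and the splitting in phase $j$ raises it by at most $2s_j$. So the orders $s'$ produced by all the prunings have sum at most
\[
K=k+1+2\sum_{j<q}s_j .
\]
We now bound the costs, using $\binom{2n}{i}\le(6n/m)^m$ for $i\le m\le 2n$.
\begin{itemize}
\item In the splitting of phase $j$ we have $\ell'+1\le 4n/s_j$. The cost is at most
\[
(8n/s_j)^{2s_j}(3n/s_j)^{2s_j}\le(5n/s_j)^{4s_j}.
\]
\item A pruning within a phase starts at order at most $2r$. If it ends at order $s'>r$, it costs at most $4^r(6n/s')^{s'}\le(24n/r)^{s'}$.
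\item If it ends at order at most $r$, it costs at most $(24n/r)^r$. This happens at most once in phase $j$, and only if $2s_j>r$. So this cost is also at most $(5n/s_j)^{4s_j}$.
\item The prunings after the last phase cost at most $D^{r+K}$ in total.
\end{itemize}
The final family has one member, and therefore
\begin{equation}\label{eq:total}
|\cA|\le D^{r+K}\Big(\frac{24n}{r}\Big)^{K}\prod_{j<q}\Big(\frac{5n}{s_j}\Big)^{8s_j}.
\end{equation}

The indices with $2^j<r$ contribute $O(r)$ to $\sum s_j$ and $O(r\Lambda)$ to $\sum s_j\log(5n/s_j)$, by comparison with geometric series. There are $O(\Lambda)$ other indices, and each has $s_j=r$. Hence
\[
\sum_{j<q} s_j=O(r\Lambda),\qquad \sum_{j<q} s_j\log\frac{5n}{s_j}=O(r\Lambda^2).
\]
Now \eqref{eq:total} gives $\log|\cA|\le k\Lambda+O(k+r\Lambda^2)=k\Lambda+O(k)$, which implies \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
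The upper bound follows by applying Proposition~\ref{prop:spine} and Theorem~\ref{thm:spine} to each finite subset of a $k$-system.

The lower bound is a version of the constructions of Przytycki \cite[Example 4.1]{P} and Greene \cite[Proposition 4]{G}. We include it to make the dependence on $k$ explicit. Put $m=k+1$ and $b=\lceil g/m\rceil$. Arrange $m$ vertices in a cycle, and join each to the next by a bundle of $b$ edges numbered $1,\dots,b$. At each vertex, attach the incoming bundle on the left and the outgoing bundle on the right, both numbered from bottom to top. If $k$ is odd, reverse the numbering at the terminal end of one bundle.

Let $F$ be the oriented surface obtained by thickening this ribbon graph. Choosing one edge from each bundle gives $b^m$ simple closed curves on $F$. Their homology classes are nonzero and distinct up to sign.

Suppose that two of these curves differ in exactly $d\ge1$ bundles. They share $d$ paths, some of which may be single vertices, and they can be drawn with at most one intersection along each. If $d\le k$, they meet at most $k$ times. If $d=m$, they intersect at a vertex exactly when their vertical order differs on its two sides. Going around the cycle, the number of such vertices has the parity of the number of reversed bundles, which is the parity of $k$. So again there are at most $k$ intersections.

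The double of $F$ has genus $m(b-1)+1\le g$ and retracts onto $F$. Add handles away from $F$ to reach genus $g$. The curves keep distinct homology classes, so $N_k(g)\ge b^m\ge(g/(k+1))^{k+1}$.

It remains to deduce the asymptotic formula. Put $\rho=g/k$. The lower bound gives $\log N_k(g)\ge(k+1)\log(\rho/2)$. Fix $\delta>0$. For $k\ge C/\delta$, the upper bound gives
\[
\frac{\log N_k(g)}{(k+1)\log\rho}\le 1+\delta+O\Big(\frac{\log\log\rho}{\log\rho}\Big)\qquad(\rho\to\infty).
\]
For each of the finitely many $k<C/\delta$, the same ratio is at most $1+o(1)$ by \eqref{eq:greene}. Since $\delta$ is arbitrary, the proof is complete.
\end{proof}

\begin{remark}\label{rem:punctures}
Let $S$ be orientable of genus $g$ with $p$ punctures and Euler characteristic $\chi<0$. Let $N_k(S)$ be the largest size of a $k$-system of non-peripheral curves on $S$. Gluing in a one-holed torus at each puncture gives $N_k(S)\le N_k(g+p)$, and $g+p$ is comparable to $|\chi|$.

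For even $k\ge2$ the surface $F$ above is planar, with $m(b-1)+2$ boundary components. Cutting $S$ along $g$ curves gives a sphere with $|\chi|+2$ holes, so we may take $b=1+\lfloor|\chi|/m\rfloor$. At most two of the resulting curves are peripheral in this sphere, so $N_k(S)\ge(|\chi|/(k+1))^{k+1}-2$. Since $N_k(S)$ is monotone in $k$, we conclude that
\[
\log N_k(S)\sim k\log(|\chi|/k)
\]
whenever $k$ and $|\chi|/k$ both tend to infinity.
\end{remark}

\section{Questions}\label{sec:questions}

The factor $\log^2(g/k)$ in the Main Theorem is the price of splitting. There are about $\log(g/k)$ phases of full size. Each forfeits about $r$ intersections, and each intersection is worth a factor of about $g/k$.

\begin{question}
Is $N_k(g)\le (Cg/k)^{k+1}$ for all $1\le k\le g$, with $C$ an absolute constant?
\end{question}

A positive answer would contain both the theorem of Aougab--Gaster and Greene's conjecture for fixed $k$ \cite[Conjecture 1]{G}. One could then ask for the base of the exponential.

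\begin{question}
Does $\frac kg\,N_k(g)^{1/k}$ converge as $k$ and $g/k$ tend to infinity? If so, what is the limit?
\end{question}

Finally, our argument uses simplicity in an essential way: it is what makes the signs in Lemma~\ref{lem:tech} favorable.

\begin{question}
Does the upper bound in the Main Theorem hold for primitive closed curves that have at most $k$ self-intersections and pairwise intersect at most $k$ times?
\end{question}

\begin{thebibliography}{AGPS}

\bibitem[ABG]{ABG} T.~Aougab, I.~Biringer and J.~Gaster, \emph{Packing curves on surfaces with few intersections}, Int. Math. Res. Not. IMRN (2019), 5205--5217.

\bibitem[AG]{AG} T.~Aougab and J.~Gaster, \emph{From arcs to curves: quadratic growth of 1-systems}, arXiv:2508.05555.

\bibitem[AGPS]{AGPS} T.~Aougab, J.~Gaster, P.~Patel and J.~Sapir, \emph{Building hyperbolic metrics suited to closed curves and applications to lifting simply}, arXiv:1603.06303.

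\bibitem[B]{B} P.~Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

\bibitem[CL]{CL} M.~Cohen and M.~Lustig, \emph{Paths of geodesics and geometric intersection numbers I}, in Combinatorial group theory and topology, Ann. of Math. Stud. 111, Princeton Univ. Press, 1987, 479--500.

\bibitem[G]{G} J.~E.~Greene, \emph{On curves intersecting at most once, II}, arXiv:1811.01413. (We use the numbering of this version.) See also \emph{On loops intersecting at most once}, Geom. Funct. Anal. 29 (2019), 1828--1843.

\bibitem[HP]{HP} A.~Hubard and H.~Parlier, \emph{Crossing number inequalities for curves on surfaces}, arXiv:2504.00916.

\bibitem[JMM]{JMM} M.~Juvan, A.~Malni\v c and B.~Mohar, \emph{Systems of curves on surfaces}, J. Combin. Theory Ser. B 68 (1996), 7--22.

\bibitem[Pa]{Pa} A.~Pajor, \emph{Sous-espaces $\ell_1^n$ des espaces de Banach}, Travaux en Cours 16, Hermann, 1985.

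\bibitem[P]{P} P.~Przytycki, \emph{Arcs intersecting at most once}, Geom. Funct. Anal. 25 (2015), 658--670.

\end{thebibliography}

\end{document}
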